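\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}

\begin{document}
\title[Non-radial oscillating potentials]{Limiting absorption principle for Schr\"odinger operators with non-radial oscillating potential}
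\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the limiting absorption principle, in Besov spaces and with H\"older continuous boundary values, for perturbations of the potential $\Re(a(x)e^{ik(x/|x|)|x|^\alpha})$. Here $a$ is any symbol of order $-\beta<0$ and $k$ is any smooth positive function on the sphere. The principle holds at all positive energies if $\alpha>1$, or if $\alpha<1$ and $\beta>\min(\alpha;1-\alpha/2)$. If $\alpha=1$, it holds below $\min k^2/4$ for all $\beta$, and off a compact set of energies for $\beta>1/2$. This extends a theorem of Jecko and Mbarek on radial oscillations. For analytic $k$ and $\beta$ close to $1$, only the critical values of $k^2/4$ have to be excluded. An example shows that ``close to $1$'' necessarily depends on $k$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

This paper studies the resolvent, near the positive axis, of Schr\"odinger operators whose potential oscillates with an amplitude and a frequency that both depend on the direction. Separation of variables is then unavailable, even for the oscillating term alone.

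Let $d\geq1$. For $x\in\R^d$, we write $r=|x|$, $\omega=x/r$, $\la x\ra=(1+r^2)^{1/2}$, $\partial_r=\omega\cdot\nabla$ and $\nabla_\perp=\nabla-\omega\partial_r$. The scalar product of $L^2(\R^d)$ is linear on the right, and $\Hc^j$ is the Sobolev space of order $j$. Let $H_0=-\Delta$ and $H=H_0+V$.

\begin{assumption}\label{a:pot}
Let $\alpha,\beta,\rho>0$ and $V=V_c+V_{sr}+\dv Y+V_{lr}+W$, all terms being real. The function $V_c$ has compact support and is $H_0$-compact. The function $V_{sr}$ and the vector field $Y$ are $O(\la x\ra^{-1-\rho})$. The distributions $\dv Y$, $V_{lr}$ and $x\cdot\nabla V_{lr}$ are functions that are $O(\la x\ra^{-\rho})$. Finally,
\begin{equation}\label{eq:W}
W=\Re\bigl(a\,e^{i\phi}\bigr),\qquad \phi(x)=k(\omega)\,r^\alpha,
\end{equation}
where $k$ is smooth and positive on the unit sphere, and $a$ is smooth and complex valued, with $\partial^\gamma a=O(\la x\ra^{-\beta-|\gamma|})$ for all $\gamma$.
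\end{assumption}

The operator $H$ is self-adjoint on $\Hc^2$. Let $\Pi$ be the projection onto its pure point subspace, $\Pi^\perp=1-\Pi$ and $\Pi_J=\un_J(H)\Pi$. The limiting absorption principle (LAP) on a compact interval $J$ is the bound
\begin{equation}\label{eq:lap}
\sup_{\Re z\in J,\ \Im z\neq0}\bigl\|\la x\ra^{-s}(H-z)^{-1}\Pi^\perp\la x\ra^{-s}\bigr\|<\infty\qquad\text{for all }s>1/2.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.8]{JM}}]\label{th:jm}
Let $W=w\,r^{-\beta}\sin(kr^\alpha)$ for large $r$, with constants $w$ and $k$. Suppose that $|\alpha-1|+\beta>1$, or else that $\alpha\geq1$, $\beta>1/2$ and $V_{lr}=O(\la x\ra^{-\rho'})$ with $\rho'>1-\beta$. Then \eqref{eq:lap} holds for $J\subset\,]0;+\infty[$, with the restriction $J\subset\,]0;k^2/4[$ when $\alpha=1\geq\beta$.
\end{theorem}

In \cite{JM}, the term $\dv Y$ appears as $v\cdot\nabla\tilde V_{sr}$, which equals $\dv(v\tilde V_{sr})-(\dv v)\tilde V_{sr}$. We take the field $v$ bounded, as the proofs there do.

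We shall prove more than \eqref{eq:lap}. Let $\Gamma_0=\{r<1\}$ and $\Gamma_j=\{2^{j-1}\leq r<2^j\}$ for $j\geq1$. The Besov spaces of \cite{AH} have the norms
\[
\|f\|_\Bc=\sum_j2^{j/2}\|f\|_{L^2(\Gamma_j)},\qquad \|u\|_{\Bc^*}=\sup_j2^{-j/2}\|u\|_{L^2(\Gamma_j)}.
\]

\begin{definition}
An energy $E>0$ is \emph{regular} if it is interior to a compact interval $J$ such that:
\begin{itemize}
\item[(a)] $\Pi_J$ has finite rank and its range lies in $\la x\ra^{-1}L^2\subset\Bc$;
\item[(b)] $(H-z)^{-1}\Pi^\perp:\Bc\to\Bc^*$ is uniformly bounded for $\Re z\in J$, $\Im z\neq0$;
\item[(c)] for $s>1/2$, the operator in \eqref{eq:lap} is uniformly H\"older continuous, in norm, on each of the sets $\{\Re z\in J,\ \pm\Im z>0\}$.
\end{itemize}
\end{definition}

The regular energies form an open set. It carries no singular continuous spectrum, and \eqref{eq:lap} holds on its compact subintervals.

Let $k_-=\min k$. For $\alpha=1$, we need the sets of critical and of degenerate energies,
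\begin{align*}
\Cc&=\bigl\{k(\omega)^2/4\,;\ dk(\omega)=0\bigr\},\\
\Dc&=\bigl\{|\xi|^2\,;\ |\xi+\nabla\phi(x)|=|\xi|\text{ and }\phi''(x)(\xi,\xi+\nabla\phi(x))=0\text{ for some }x\neq0\bigr\}.
\end{align*}
They are closed and $\Cc\subset\Dc\subset[k_-^2/4;+\infty[$. For constant $k$, both equal $\{k^2/4\}$. For analytic $k$, the set $\Cc$ is finite. Here is the main result.

\begin{theorem}\label{th:main}
Under Assumption~\ref{a:pot}, an energy $E>0$ is regular in the following cases.
\begin{itemize}
\item[(1)] $\alpha>1$, or $\beta>\alpha$.
\item[(2)] $\alpha=1$ and $E<k_-^2/4$.
\end{itemize}
If moreover $\nabla V_{lr}=O(\la x\ra^{-1-\rho})$, it is also regular in the following cases.
\begin{itemize}
\item[(3)] $\alpha<1$ and $\beta>1-\alpha/2$.
\item[(4)] $\alpha=1$, $\beta>1/2$ and $E\notin\Dc\cap[0;E_*]$. Here $E_*<\infty$ depends only on $d$ and $k$.
\item[(5)] $\alpha=1$, $k$ is real analytic, $\beta\geq\beta_0$ and $E\notin\Cc$. Here $\beta_0<1$ depends only on $d$, $k$ and $\rho$.
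\end{itemize}
\end{theorem}

\begin{rem}
Cases (1) and (2) contain Theorem~\ref{th:jm}. They remove the radial symmetry and the conditions $\beta>1/2$ and $\rho'>1-\beta$, and they strengthen the conclusion. Cases (3)--(5) enter regions left open in \cite{JM}. No curvature condition is imposed on the level sets of $\phi$.
\end{rem}

In cases (1) and (2) with $\alpha\geq1$, only an approximate periodicity along rays is needed.

\begin{theorem}\label{th:rough}
In Assumption~\ref{a:pot}, replace $W$ by a real Borel function that is $O(\la x\ra^{-\beta})$ and satisfies
\begin{equation}\label{eq:per}
|W(r'\omega)-W(r\omega)|\leq C(1+r'-r)\,r^{-1-\beta}
\end{equation}
whenever $1\leq r\leq r'$ and $\phi(r'\omega)-\phi(r\omega)\in2\pi\mathbb Z$. Then $E>0$ is regular if $\alpha>1$, or if $\alpha=1$ and $E<k_-^2/4$.
\end{theorem}

This covers \eqref{eq:W}. It also covers $\la x\ra^{-\beta}q(\omega,\phi(x))$ for any bounded real Borel function $q$ that is $2\pi$-periodic in its second variable.

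Let us compare with other work. Radial oscillations were treated by ordinary differential equations, with a radial long range part, in \cite{BD,DR,DMR,RT,W}. For $\alpha=1$, that approach goes beyond $k^2/4$ when $\beta>2/3$. The case $\alpha=\beta=1$ was studied in \cite{MU} at high energy and in \cite{GJ} below $k^2/4$. Martin \cite{Ma} obtained Besov bounds and boundary values for $r^{-\beta}\sin(r^\alpha)$ when $2\alpha+\beta>3$. These results are surveyed in \cite{J}. That Theorem~\ref{th:jm} should extend to non-radial oscillations is anticipated in \cite[Remark 1.19]{JM}.

For $\alpha=1$, one would like to merge (4) and (5), and to exclude only $\Cc$ for every $\beta>1/2$. The first part of the next result shows that this is false, even for polynomial $k$. The second part shows that the exponents in (3) and (4) cannot be lowered beyond what (1) gives.

\begin{theorem}\label{th:neg}
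Let $d\geq2$. We consider $V=W$ as in \eqref{eq:W}.
\begin{itemize}
\item[(1)] For $\alpha=1$ and any $\beta<1$, there are a polynomial $k$ with $0<k<2$ on the sphere, and an amplitude $a$, such that $E=1$ is not regular. Note that $\Cc\subset\,]0;1[$.
\item[(2)] For $\alpha\leq1$, $\beta<\min(\alpha;1-\alpha/2)$ and $k=1$, there is an amplitude such that no $E>0$ is regular if $\alpha<1$, and no $E>1/4$ is regular if $\alpha=1$.
\end{itemize}
\end{theorem}

We do not treat the borderline $\beta=\min(\alpha;1-\alpha/2)$, $\alpha\leq1$, except in case (2) of Theorem~\ref{th:main}. Nor do we decide, in general, which points of $\Dc\cap[0;E_*]$ are regular.

The proof rests on one idea. Although the radial force $\partial_rV$ is far from short range, its mean value on approximate solutions in a large annulus is short range, up to a term that the centrifugal force absorbs. This suffices for a multiplier argument in the tradition of \cite{IkS,L}.

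Section~\ref{s:force} states this property. Sections~\ref{s:nonres}--\ref{s:deg} verify it. Sections~\ref{s:eig} and~\ref{s:lap} deduce Theorems~\ref{th:main} and~\ref{th:rough} from it. Section~\ref{s:neg} proves Theorem~\ref{th:neg}. Two appendices contain the semiclassical calculus and an uncertainty principle.

\section{The radial force.}\label{s:force}

We may assume that $\rho\leq\min(\beta;1/2)$. Fix $E>0$. Throughout, $R\geq R_0$ is large, and $z=\zeta^2$ lies in a small neighbourhood of $E$, with $\Re\zeta>0$ and $\Im\zeta\geq0$. We put $\lambda=\Re z$. We may increase $R_0$ and shrink this neighbourhood finitely many times. Constants do not depend on $R$, on $z$, or on the functions being estimated.

Let $\Omega_R=\{R<r<2R\}$. The letter $v$ denotes a function in $\Hc^2$ with compact support in $\Omega_R$, and
\[
N=N(v)=\|v\|+R\|(H-\lambda)v\|.
\]
Since $V=O(R^{-\rho})$ on $\Omega_R$,
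\begin{equation}\label{eq:N}
\|(H_0-\lambda)v\|\leq CR^{-\rho}N,\qquad \|v\|_{\Hc^2}\leq CN.
\end{equation}
We write $\la T\ra_v=\la v,Tv\ra$, commutators being understood as forms. The mean value of the distribution $\partial_rV$ is
\[
\Fc[v]=-\int V\dv(\omega|v|^2)\,dx.
\]
Integrating by parts in the contributions of $V_{lr}$ and $\dv Y$, we get, for $W$ as in \eqref{eq:W},
\begin{equation}\label{eq:FW}
\Fc[v]=\la\partial_rW\ra_v+O(R^{-1-\rho})N^2.
\end{equation}

Fix a real $\chi\in C_c^\infty(]1;2[)$ with $\int\chi(t)^2dt/t=1$ and let $\chi_R=\chi(r/R)$. For $u\in\Hc^2_{loc}$, $f=(H-z)u$ and $\epsilon>0$, we set
\begin{gather*}
m(R)=R^{-1}\int_{\Omega_R}\bigl(|u|^2+|\nabla u|^2\bigr),\qquad n(R)=R\int_{\Omega_R}|f|^2,\\
\err(R)=R^{-\epsilon}m(R)+\sqrt{m(R)n(R)}+n(R).
\end{gather*}

\begin{definition}
We say that (F) holds at $E$ if, for some $\epsilon\in\,]0;\rho]$ and all $R$, $z$, $u$ as above,
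\begin{equation}\tag{F}
\Fc[\chi_Ru]\leq\frac1{16}\bigl(R^{-1}+\Im\zeta\bigr)\int_{\Omega_R}|\nabla_\perp u|^2+C\err(R).
\end{equation}
\end{definition}

We have $\|(H-z)\chi_Ru\|^2\leq CR^{-1}(m+n)$ and $\|(H-z)v\|^2=\|(H-\lambda)v\|^2+(\Im z)^2\|v\|^2$. Hence
\begin{equation}\label{eq:cut}
R^{-1}N(\chi_Ru)^2+\Im z\,\|\chi_Ru\|^2\leq C\bigl(m(R)+n(R)\bigr),
\end{equation}
and likewise for any other cutoff in $C_c^\infty(]1;2[)$. Thus (F) follows if, for some $\epsilon>0$ and all $v$,
\begin{equation}\label{eq:F0}
|\Fc[v]|\leq CR^{-1-\epsilon}N^2.
\end{equation}
By \eqref{eq:FW}, this holds if $\beta>\alpha$.

\section{Non-resonant oscillations.}\label{s:nonres}

Here we replace the radial derivative by a combination of translations by whole periods along the rays. Finite differences were used as conjugate operators by Nakamura \cite{N}; see also \cite{Ma} and, for Fourier series of translations, \cite{GM}.

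\begin{proposition}\label{p:nonres}
Under the assumptions of Theorem~\ref{th:rough}, \eqref{eq:F0} holds with $\epsilon=\rho/2$.
\end{proposition}

Take $\tilde\chi\in C_c^\infty(]0;+\infty[)$ with $0\leq\tilde\chi\leq1$ and $\tilde\chi=1$ on $[1/2;4]$. Define
\[
X(x)=2\pi\ell\,\tilde\chi(r/R)\,\frac{x}{\alpha\phi(x)}.
\]
Here $\ell=1$ if $\alpha=1$, and $\ell=\lfloor cR^{\alpha-1}\rfloor$ with a small $c>0$ if $\alpha>1$. Then $\partial^\gamma X=O(R^{-|\gamma|})$ and $|X|$ is bounded below on $\Omega_R$. Moreover $|X|\leq\tau$, where $\tau$ is independent of $R$ and $\tau\sqrt E<\pi$. For $\alpha=1$, we take $\tau=2\pi/k_-$ and use $E<k_-^2/4$. Fix $\tau\sqrt E<t_0<t_1<\pi$.

Let $\Psi_t$ be the flow of $X$ and $A=-i(X\cdot\nabla+\frac12\dv X)$. The unitary group $U_t=e^{itA}$ acts by $U_tv=(\det\Psi_t')^{1/2}v\circ\Psi_t$. By Gronwall's lemma, it is uniformly bounded on $\Hc^2$ for $|t|\leq R$. Euler's identity gives
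\begin{equation}\label{eq:flow}
\phi\circ\Psi_t=\phi+2\pi\ell t\quad\text{on }\Omega_R,\text{ for }|t|\leq\sqrt R.
\end{equation}

\begin{lemma}\label{l:A}
$\|\un_{|A|\geq t_1}v\|\leq CR^{-\rho}N$.
\end{lemma}

\begin{proof}
Let $\delta=R^{-\rho}N$ and $K=(\lambda+1)(H_0+1)^{-1}$. Take $g\in C_c^\infty(]-t_1;t_1[)$ equal to $1$ on $[-t_0;t_0]$. Put $w=(1-g(A))v$ and $w'=Kw$. We have $\|[K,A]\|\leq C/R$, so $\|[K,g(A)]\|\leq C/R$ by Fourier inversion. By \eqref{eq:N}, $Kv=v+O(\delta)$. Therefore $w'=w+O(\delta)$ and $(H_0-\lambda)w'=(\lambda+1)(w-w')=O(\delta)$. It follows that $\|\nabla w'\|\leq\sqrt\lambda\|w\|+C\delta$, and
\[
t_0\|w\|-C\delta\leq t_0\|\un_{|A|\geq t_0}w'\|\leq\|Aw'\|\leq\tau\sqrt\lambda\,\|w\|+C\delta.
\]
Hence $\|w\|\leq C\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nonres}]
Let $F(t)=\sum c_je^{ijt}$ be real, smooth and $2\pi$-periodic, with $F(t)=t$ on $[-t_1;t_1]$. Let $F_R$ be the sum over $|j|\leq\sqrt R$. Then $\|F_R-F\|_{C^1}\leq C/R$. Put $B=F_R(A)=\sum_{|j|\leq\sqrt R}c_jU_j$. Since $\|(F(A)-A)v\|^2\leq C\|A^2v\|\,\|\un_{|A|\geq t_1}v\|$, Lemma~\ref{l:A} gives
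\begin{equation}\label{eq:BA}
\|(B-A)v\|+\|(F_R'(A)-1)v\|\leq CR^{-\rho/2}N.
\end{equation}
We estimate the three terms on the right of
\[
-\Fc[|X|^{1/2}v]=\la i[V,A]\ra_v=\la i[V,B]\ra_v+\la i[H_0,B-A]\ra_v-\la i[H-\lambda,B-A]\ra_v.
\]
The third is $O(R^{-1-\rho/2})N^2$ by \eqref{eq:BA}.

For the second, note that $H'=i[H_0,A]$ and $[H',A]$ are second order differential operators with coefficients $O(R^{-1})$ and $O(R^{-2})$. By Taylor's formula, $H_0-U_jH_0U_{-j}=jH'+O(j^2R^{-2})$ from $\Hc^2$ to $L^2$. Summing over $j$ and using \eqref{eq:BA},
\[
\la i[H_0,B-A]\ra_v=\la H'v,(F_R'(A)-1)v\ra+O(R^{-2})N^2=O(R^{-1-\rho/2})N^2.
\]

For the first, we have $\la[V,U_j]\ra_v=\int(V-V\circ\Psi_j)\,\bar v\,U_jv$. By \eqref{eq:per}, \eqref{eq:flow} and the bound on $\partial_rV_{lr}$, the part $W+V_{lr}$ contributes $O(\la j\ra R^{-1-\rho})\|v\|^2$. The part $V_{sr}+\dv Y$ contributes $O(R^{-1-\rho})\|v\|_{\Hc^1}^2$ to each of $\la Vv,U_jv\ra$ and $\la U_{-j}v,Vv\ra$. So the first term is $O(R^{-1-\rho})N^2$.

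Finally, replace $v$ by $|X|^{-1/2}v$. This multiplies $N$ by at most a constant.
\end{proof}

\section{Resonant oscillations.}\label{s:res}

In this section and the next one, $W$ is given by \eqref{eq:W}, $\nabla V_{lr}=O(\la x\ra^{-1-\rho})$, and
\[
1-\alpha/2<\beta\leq\alpha\leq1.
\]
In particular $\beta>1/2$. Fix $\epsilon\in\,]0;\rho]$ with $3\epsilon\leq\beta+\alpha/2-1$. Let $h=1/R$, $y=hx$ and $\mu=h^{1-\alpha}$. We use the notation and the results of Appendix~\ref{app:calc}.

Take a real $\varphi\in C_c^\infty(\R^d)$ equal to $\phi$ on $\{1/2\leq|y|\leq4\}$, and let $e_\pm=e^{\pm i\mu\varphi(y)/h}$. There are $a_\pm(y)$, bounded in $C_c^\infty$, such that, on $\Omega_R$,
\begin{equation}\label{eq:Wh}
W=h^\beta\sum_\pm a_\pm e_\pm,\qquad \partial_rW=\mu h^\beta\sum_\pm\pm i(\omega\cdot\nabla\varphi)a_\pm e_\pm+O(h^{1+\beta}).
\end{equation}
Put $V_1=\tilde\chi(r/R)V_{lr}$, $V_2=V_{sr}+\dv Y$ and $P=H_0+V_1-\lambda$. For a test symbol $c$,
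\begin{equation}\label{eq:V12}
\|[V_1,c^w]\|\leq Ch^{1+\rho},\qquad \|c^wV_2v\|\leq C\|V_2v\|_{\Hc^{-1}}\leq Ch^{1+\rho}N.
\end{equation}
Therefore $[P,c^w]=O(h)$ and, in $L^2$,
\begin{equation}\label{eq:Pc}
Pc^wv=-c^wWv+O(hN)=O(h^\beta N).
\end{equation}
We also have $e_\mp Pe_\pm=P+\mu g_\pm^w$, where
\[
g_\pm=\pm2\xi\cdot\nabla\varphi+\mu|\nabla\varphi|^2,\qquad \dot g_\pm=\pm4\varphi''(\xi,\xi\pm\mu\nabla\varphi).
\]
Let $\kappa_\pm(y,\xi)=(y,\xi\pm\mu\nabla\varphi(y))$. We write $g^0_\pm$ and $\kappa^0_\pm$ for the limits as $h\to0$, obtained with $\mu=0$ if $\alpha<1$ and $\mu=1$ if $\alpha=1$. The energy shell and its degenerate part are
\begin{align*}
\Sigma&=\{1\leq|y|\leq2,\ |\xi|^2=E\},\\
\Zc&=\{p\in\Sigma\,;\ g^0_\pm(p)=\dot g^0_\pm(p)=0\text{ for one of the signs}\}.
\end{align*}
For $\alpha=1$, the set $\Zc$ is empty exactly when $E\notin\Dc$. We claim that
\begin{equation}\label{eq:Z}
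p\in\Sigma\setminus\Zc\quad\Longrightarrow\quad\kappa^0_\pm p\notin\Zc.
\end{equation}
This is trivial if $\alpha<1$. Let $\alpha=1$, $p\in\Sigma$ and $p'=\kappa_\pm p\in\Zc$. Then $g_\pm(p)=g_\mp(p')=0$, and $g_\pm(p')\neq0$ since $g_++g_->0$. Hence $\dot g_\pm(p)=-\dot g_\mp(p')=0$, that is, $p\in\Zc$.

We use the dual norms $\|w\|_\pm=\|(|P|+h)^{\pm1/2}w\|$, modelled on the Bourgain type norms of \cite{HT}. The next lemma shows that, away from $\Zc$, $W$ is a small perturbation of $P$ for these norms.

\begin{lemma}\label{l:key}
Each $p\in\Sigma\setminus\Zc$ has a neighbourhood such that, for test symbols $c$ supported there and $w,w'\in\Hc^2$,
\[
|\la w',e_\pm c^ww\ra|\leq Ch^{\alpha/2-1-2\epsilon}\|w'\|_+\|w\|_+.
\]
\end{lemma}

\begin{proof}
Write $g=g_\pm$. Let $\vartheta=\vartheta_0((\cdot-p)/\delta)$, where $\vartheta_0\in C_c^\infty$ is real and equals $1$ near $0$, and $\delta$ is small. For a smooth function $q$ with first order Taylor polynomial $q_1$ at $p$, put $\tilde q=q_1+\vartheta(q-q_1)$. Then $\nabla\tilde q=\nabla q(p)+O(\delta)$ everywhere. With $q=|\xi|^2-\lambda$, define
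\[
S=\tilde q^w+V_1,\qquad T=S+\mu G,
\]
where $G=\tilde g^w$ if $g^0(p)=0$, and $G=(g(p)+\vartheta(g-g(p)))^w$ otherwise.

Both $S$ and $T$ are bounded symmetric perturbations of operators with real affine symbol. The perturbations have bounded commutators with all such operators. So $S$ and $T$ are self-adjoint, and the resolvent of $S$ preserves the domain of $T$ (cf.\ \cite[Section 6.2]{ABG}). We claim that, for $\delta$ small and fixed and for $t,t'\geq h$,
\begin{equation}\label{eq:unc}
\|\un_{|S|\leq t}\un_{|T|\leq t'}\|\leq C\bigl(tt'/(\mu h)\bigr)^{1/2-\epsilon}.
\end{equation}

If $g^0(p)=0$, then $\dot g^0(p)\neq0$. Since $[V_1,G]=O(h^{1+\rho})$, we have, in norm,
\[
i[S,T]=\mu h\bigl(\dot g^0(p)+O(\delta)+o(1)\bigr)\quad\text{as }h\to0.
\]
So Lemma~\ref{l:unc} gives \eqref{eq:unc}. If $g^0(p)\neq0$, then $G^{-1}$ is uniformly bounded and $[S,G^{-1}]=O(h)$. Thus $\mu=TG^{-1}-G^{-1}S+O(h)$, and the left side of \eqref{eq:unc} is at most $C(t+t')/\mu\leq2Ctt'/(\mu h)$. It is also at most $1$, so \eqref{eq:unc} holds again.

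Now decompose dyadically in $|S|$ and $|T|$. Summing over $t,t'\in\{h,2h,4h,\dots\}$ and using $\mu h=h^{2-\alpha}$, we get
\begin{equation}\label{eq:dyad}
|\la\psi',\psi\ra|\leq Ch^{\alpha/2-1-2\epsilon}\|(|T|+h)^{1/2}\psi'\|\,\|(|S|+h)^{1/2}\psi\|.
\end{equation}
Let $c$ and a real test symbol $c_1$ be supported in the interior of $\{\vartheta=1\}$, with $c_1=1$ near $\supp c$. Then
\[
Sc^w=c^wP+O(h),\qquad Tc_1^we_\mp=c_1^we_\mp P+O(h).
\]
Take $\psi=c^ww$ and $\psi'=c_1^we_\mp w'$. By interpolation, the two norms on the right of \eqref{eq:dyad} are at most $C\|w'\|_+$ and $C\|w\|_+$. Finally, $\la\psi',\psi\ra$ differs from $\la w',e_\pm c^ww\ra$ by at most $Ch\|w'\|\|w\|\leq C\|w'\|_+\|w\|_+$.
\end{proof}

\begin{lemma}\label{l:reg}
\begin{itemize}
\item[(1)] If a symbol $c$ vanishes near $\Sigma$, then $\|c^wv\|\leq Ch^\beta N$.
\item[(2)] If a test symbol $c$ vanishes near $\Zc$, then $\|c^wv\|_+\leq Ch^{1/2}N$.
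\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\theta(\xi)\in C_c^\infty$ equal $1$ near $\{|\xi|^2=E\}$, and let $w=(1-\theta^w)v$. Then
\[
(H_0-\lambda)w=(1-\theta^w)(H-\lambda-W-V_2)v-V_1w+[\theta^w,V_1]v.
\]
Hence $\|w\|\leq C\|(H_0-\lambda)w\|_{\Hc^{-1}}\leq Ch^\beta N+Ch^\rho\|w\|$, and the last term can be absorbed. If $\theta$ is supported close enough to the sphere, then $c^w\theta^wv=O(h)\|v\|$.

(2) We shall use
\[
\|w\|_+^2\leq\|w\|\,\|Pw\|+h\|w\|^2,\qquad \|w\|_+\leq\|Pw\|_-+h^{1/2}\|w\|.
\]
The first inequality and \eqref{eq:Pc} give $\|c^wv\|_+\leq CN$. With (1), they give the assertion when $c$ vanishes near $\Sigma$, because $2\beta>1$.

Suppose that $\|c^wv\|_+\leq Ch^\sigma N$ for all test symbols vanishing near $\Zc$. Let $c$ be supported close to some $p\in\Sigma\setminus\Zc$. By \eqref{eq:Z}, there are test symbols $c_\pm$ that vanish near $\Zc$ and equal $1$ near $\kappa^0_\mp(\supp c)$. By \eqref{eq:Pc} and \eqref{eq:egorov},
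\[
Pc^wv=-h^\beta\sum_\pm(ca_\pm)^we_\pm c_\pm^wv+O(hN).
\]
The adjoint form of Lemma~\ref{l:key} yields
\[
\|c^wv\|_+\leq Ch^{\beta+\alpha/2-1-2\epsilon}\sum_\pm\|c_\pm^wv\|_++Ch^{1/2}N\leq C(h^{\sigma+\epsilon}+h^{1/2})N.
\]
By a partition of unity, $\sigma$ may thus be replaced by $\min(\sigma+\epsilon;1/2)$. Starting from $\sigma=0$, we reach $1/2$ in finitely many steps.
\end{proof}

\begin{proposition}\label{p:res}
If a symbol $c$ vanishes near $\Zc$, then $\mu h^\beta|\la e_\pm c^w\ra_v|\leq Ch^{1+\epsilon}N^2$. In particular, \eqref{eq:F0} holds if $\Zc$ is empty.
\end{proposition}

\begin{proof}
Since $\beta-\alpha/2\geq3\epsilon$, it is enough to prove $|\la e_\pm c^w\ra_v|\leq Ch^{\alpha/2-2\epsilon}N^2$. By Lemma~\ref{l:reg}(1) and a partition of unity, we may assume that $c$ is supported close to a point of $\Sigma\setminus\Zc$. By \eqref{eq:Z} and \eqref{eq:egorov}, $e_\pm c^w=c_2^we_\pm c^wc_1^w+O(h)$, with real test symbols $c_1,c_2$ vanishing near $\Zc$. Lemmas~\ref{l:key} and~\ref{l:reg}(2) give the bound. The last assertion follows from \eqref{eq:FW} and \eqref{eq:Wh}.
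\end{proof}

\section{Degenerate resonances.}\label{s:deg}

We keep the assumptions of Section~\ref{s:res} and allow $\Zc$ to be non-empty. For $\alpha<1$, or at high energy, $\Zc$ lies near directions in which the level sets of $\phi$ have zero curvature. There the normal momentum varies slowly along free trajectories. We use it to cancel the force.

\begin{proposition}\label{p:deg}
There is $E_*$, depending only on $d$ and $k$, such that \textup{(F)} holds at $E$ if $\alpha<1$, or if $\alpha=1$ and $E>E_*$.
\end{proposition}

\begin{proof}
Let $\nu=\nabla\phi(y)/|\nabla\phi(y)|$, $t=\nu\cdot\xi$ and $\xi_\perp=\xi-(\omega\cdot\xi)\omega$. Since $k>0$, the function $\omega\cdot\nu$ is bounded below by a positive constant. Take a real $\psi\in C_c^\infty(]-1;1[)$ equal to $1$ near $0$. Take a cutoff $\vartheta$ equal to $1$ near $\{1\leq|y|\leq2,\ |\xi|=1\}$ and supported in $\{1/2<|y|<4,\ 1/2<|\xi|<2\}$. For small $\delta$, put
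\[
b_1=(\omega\cdot\nu)\,t\,\psi(t/\delta)\,\psi(\dot t/\sqrt\delta)\,\vartheta,\qquad b(y,\xi)=\sqrt E\,b_1(y,\xi/\sqrt E).
\]
Then $b_1=O(\delta)$ and $\dot b_1=O(\sqrt\delta)$. On $\supp b_1$, we have $|\nu\cdot\xi|\leq\delta$, so $|\xi_\perp|$ is bounded below independently of $\delta$. Given $\eta>0$, we can therefore fix $\delta$, independently of $E$, such that
\begin{equation}\label{eq:b}
\sqrt E\,|b|+|\dot b|\leq\eta|\xi_\perp|^2.
\end{equation}

We have $\dot t=2\varphi''(\xi,\xi)/|\nabla\varphi|+O(|t|)$ on $\supp\vartheta$. Consider $\Zc\cup\kappa^0_+\Zc\cup\kappa^0_-\Zc$ after the scaling $\xi\mapsto\xi/\sqrt E$. On this set, $t$, $\dot t$ and $|\xi|-1$ vanish if $\alpha<1$, and are $O(E^{-1/2})$ if $\alpha=1$. So, for a suitable $E_*$, we have $b=(\omega\cdot\nu)(\nu\cdot\xi)$ near the unscaled set. It follows that the symbols
\[
c_\pm=\pm\,\omega\cdot\nabla\varphi-(b\circ\kappa_\pm-b)/\mu,
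\]
considered for $y\neq0$, vanish near $\Zc$. We may take $a_\pm$ supported away from $y=0$. By \eqref{eq:Wh}, \eqref{eq:egorov} and Proposition~\ref{p:res},
\[
\la\partial_rW+i[W,b^w]\ra_v=i\mu h^\beta\sum_\pm\la e_\pm(a_\pm c_\pm)^w\ra_v+O(h^{1+\beta})N^2=O(h^{1+\epsilon})N^2.
\]
With \eqref{eq:FW} and \eqref{eq:V12}, this gives
\[
\Fc[v]=-\la i[H-\lambda,b^w]\ra_v+h\la\dot b^w\ra_v+O(h^{1+\epsilon})N^2.
\]

Now let $v=\chi u$, with $\chi=\chi(|y|)$. Let $v_1=\chi_1(|y|)u$, where $\chi_1\in C_c^\infty(]1;2[)$, $0\leq\chi_1\leq1$, and $\chi_1=1$ near $\supp\chi$. Since $(H-\lambda)v=\chi f+i\Im z\,\chi v_1-ih\dot\chi^wv_1$, we obtain
\[
\Fc[v]\leq2\Im z\,|\la\chi b^w\chi\ra_{v_1}|+2h|\la\dot\chi^wb^w\chi\ra_{v_1}|+h|\la\chi\dot b^w\chi\ra_{v_1}|+C\err(R).
\]
Modulo $O(h)$, each of the three operators has a symbol $q|\xi_\perp|^2$, where $q$ is a test symbol. By \eqref{eq:b}, $|q|\leq C_0\eta$, with an extra factor $E^{-1/2}$ for the first one. Here and below, $C_0$ depends only on $\chi$ and $d$. Moreover
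\[
\la(q|\xi_\perp|^2)^w\ra_{v_1}=\la\nabla_\perp v_1,q^w\nabla_\perp v_1\ra+O(h)\|v_1\|^2,\qquad \nabla_\perp v_1=\chi_1\nabla_\perp u.
\]
Using $\Im z\leq4\sqrt E\,\Im\zeta$ and \eqref{eq:cut} for $v_1$, we arrive at
\[
\Fc[v]\leq C_0\eta\,(h+\Im\zeta)\int_{\Omega_R}|\nabla_\perp u|^2+C\err(R).
\]
We choose $\eta=1/(16C_0)$.
\end{proof}

For analytic $k$, we use instead that trajectories spend little time near the resonance.

\begin{proposition}\label{p:an}
Let $\alpha=1$ and let $k$ be real analytic. There is $\sigma\in\,]0;1/4[$, depending only on $d$, $k$ and $\rho$, such that \eqref{eq:F0} holds if $1-\sigma\leq\beta\leq1$, $E\leq E_*$ and $E\notin\Cc$.
\end{proposition}

\begin{proof}
An increasing sequence of coherent analytic ideals is stationary near a compact set \cite[Chapter 5, \S6]{GR}. So there is $j_0\geq1$ with the following property on $\{1\leq|y|\leq2,\ |\xi|^2\leq E_*\}$: if $(\xi\cdot\nabla_y)^jg_\pm$ vanishes at $p$ for $0\leq j\leq j_0$, it does so for all $j$. We then call $p$ \emph{flat} for $g_\pm$.

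If $\xi$ is not parallel to $y$, the function
\[
t\mapsto\pm2\xi\cdot\nabla\phi(y+t\xi)+|\nabla\phi(y+t\xi)|^2
\]
is analytic on $\R$. As $t\to\pm\infty$, it tends to $2\phi(\pm\xi)+|\nabla\phi(\pm\xi)|^2>0$. So $(y,\xi)$ is not flat. Suppose that $p\in\Sigma$ is flat for $g_+$, which implies $\kappa_+p\in\Sigma$, and that $\kappa_+p$ is flat for $g_-$. Then $\xi$ and $\xi+\nabla\phi(y)$ are both parallel to $y$. This forces $dk(\omega)=0$ and $\xi=-k(\omega)\omega/2$, which contradicts $E\notin\Cc$.

By \eqref{eq:FW} and \eqref{eq:Wh}, it suffices to show that
\begin{equation}\label{eq:an}
|\la e_\pm c^w\ra_v|\leq Ch^{2\sigma}N^2
\end{equation}
for every symbol $c$. We localise near points of $\Sigma$ by Lemma~\ref{l:reg}(1), and we note that $(e_\pm c^w)^*=e_\mp(\bar c\circ\kappa_\mp)^w+O(h)$. By the preceding paragraph, we may then assume that $c$ is supported in a small ball around a point of $\Sigma$ that is not flat for $g=g_\pm$.

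With $\psi$ as in the last proof and $\delta\in\,]0;1[$, write $c=c_1+gc_2$, where $c_1=c\,\psi(g/\delta)$. Put
\[
b=\tilde\chi(|y|)\int_{-\infty}^0|c_1|^2(y+2t\xi,\xi)\,dt.
\]
Then $\dot b=|c_1|^2$ for $1/2<|y|<4$. If a function satisfies $|G^{(j)}|\geq c_0>0$ on an interval, with $j\geq1$, then $\{|G|\leq\delta\}$ has measure $O(\delta^{1/j})$ there. Therefore $|b|\leq C\delta^{1/j_0}$ for small $\delta$.

The derivatives of order $j$ of $c_1$, $c_2$ and $b$ are $O(\delta^{-j-1})$. So the remainders of the calculus used below are multiplied by at most $\delta^{-K}$, with $K=K(d)\geq1$. We choose
\[
\delta=h^{\rho/(2K)},\qquad \sigma=\rho/(10Kj_0).
\]
Then $\delta^{-K}=h^{-\rho/2}$ and $\delta^{1/j_0}=h^{5\sigma}$. As $\rho\leq1/2$, we get $\|b^w\|\leq Ch^{5\sigma}$.

Since $e_\pm g^w=[H_0,e_\pm]$, the bound \eqref{eq:N} gives
\[
\la e_\pm(gc_2)^w\ra_v=\la[H_0-\lambda,e_\pm c_2^w]\ra_v+O(h^{1-\rho/2})N^2=O(h^{\rho/2})N^2.
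\]
By \eqref{eq:V12} and $\|(H-W-\lambda)v\|\leq Ch^\beta N$,
\[
h\|c_1^wv\|^2=\la i[H-W-\lambda,b^w]\ra_v+O(h^{1+\rho/2})N^2\leq C(h^{\beta+5\sigma}+h^{1+\rho/2})N^2.
\]
The right side is $O(h^{1+4\sigma})N^2$. This proves \eqref{eq:an}.
\end{proof}

\section{Decay of eigenfunctions and finiteness of the point spectrum.}\label{s:eig}

In this section and the next one, we assume that (F) holds at $E$. The form of $W$ plays no further role. Let $\partial=\partial_r+(d-1)/(2r)$ and $D=\partial-i\zeta$. For $\sigma\in\,]0;3]$ and $T\geq4R_0$, put
\[
\theta(R)=\min(R;T)^\sigma,\qquad \Theta(r)=\int_{R_0}^\infty\theta(R)\,\chi(r/R)^2\,\frac{dR}R.
\]
For $r\geq2R_0$, we have $\theta/8\leq\Theta\leq\theta$ and $0\leq\Theta'\leq\sigma\Theta/r$. The last inequality is an equality for $r\leq T$. Also $\Theta'=0$ for $r\geq2T$.

\begin{proposition}\label{p:mult}
Suppose that $u\in\Hc^2$, or that $u\in\Hc^2_{loc}$, $\Im z=0$ and $m(R)\to0$. Then, with $C$ independent of $T$,
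\begin{equation}\label{eq:mult}
\int_{r>2R_0}\Bigl(\Theta'|Du|^2+\Bigl(\frac{3\Theta}{2r}-\Theta'\Bigr)|\nabla_\perp u|^2\Bigr)\leq C\Ec_T,
\end{equation}
where $\Ec_T=m(R_0)+\int_{R_0}^\infty\theta(R)\err(R)\,dR/R$.
\end{proposition}

\begin{proof}
We first stop the integral defining $\Theta$ at some $R_1>2T$. Let $\tilde V=V+(d-1)(d-3)/(4r^2)$, and let $\Delta_S$ be the Laplacian of the sphere. The equation reads
\[
-(\partial+i\zeta)Du-r^{-2}\Delta_Su+\tilde Vu=f.
\]
As in \cite{IkS}, we multiply by $2\Theta\overline{Du}$, integrate, and take real parts:
\begin{multline*}
\int(\Theta'+2\Im\zeta\,\Theta)|Du|^2+\int\Bigl(\frac{2\Theta}r-\Theta'+2\Im\zeta\,\Theta\Bigr)|\nabla_\perp u|^2\\
=-\int\tilde V\dv(\omega\Theta|u|^2)+\int(\Theta'-2\Im\zeta\,\Theta)\tilde V|u|^2+2\Re\int\Theta\bar fDu.
\end{multline*}
Insert the definition of $\Theta$ on the right. By \eqref{eq:cut} and $\tilde V=O(r^{-\rho})$, that side is at most
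\[
\int_{R_0}^{R_1}\theta(R)\,\Fc[\chi_Ru]\,\frac{dR}R+C\Ec_T.
\]
Apply (F). For $2R_0<r<R_1$, the resulting coefficient of $|\nabla_\perp u|^2$ is at most $\theta(r)(r^{-1}+\Im\zeta)/16\leq\Theta(r^{-1}+\Im\zeta)/2$. We move this term to the left and drop the remaining non-negative terms containing $\Im\zeta$. The layer $\Omega_{R_0}$ contributes $O(m(R_0))$. The layer $\Omega_{R_1}$ contributes $O(T^\sigma(1+R_1\Im\zeta)m(R_1))$, which tends to $0$ as $R_1\to\infty$.
\end{proof}

We record two standard facts. Local elliptic regularity gives
\begin{equation}\label{eq:ell}
\|\nabla u\|_{\Bc^*}\leq C(\|u\|_{\Bc^*}+\|f\|_{\Bc^*}),
\end{equation}
as well as local $\Hc^2$ bounds. Green's formula gives
\begin{equation}\label{eq:flux}
\Im\int_{|x|=r}\bar u\,\partial u=-\Im z\int_{|x|<r}|u|^2-\Im\int_{|x|<r}\bar uf.
\end{equation}

\begin{proposition}\label{p:decay}
Let $u\in\Hc^2_{loc}$ satisfy $(H-\lambda)u=0$ and $m(R)\to0$, with $\lambda$ near $E$. Then $\|\la x\ra u\|_{\Hc^1}\leq C\|u\|_{\Bc^*}$.
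\end{proposition}

\begin{proof}
By \eqref{eq:flux}, we may replace $|Du|^2$ by $|\partial u|^2+\lambda|u|^2$ in \eqref{eq:mult}. Testing the equation against $\Theta'u$ gives
\begin{equation}\label{eq:vir}
\int\Theta'\bigl(|\partial u|^2+|\nabla_\perp u|^2-\lambda|u|^2\bigr)=-\int\Theta'\tilde V|u|^2-\Re\int\Theta''\bar u\,\partial u=O(\Ec_T).
\end{equation}
Adding this to \eqref{eq:mult}, we get
\[
\int_{r>2R_0}\Bigl(2\Theta'|\partial u|^2+\frac{3\Theta}{2r}|\nabla_\perp u|^2\Bigr)\leq C\Ec_T.
\]
Using $\Theta'\leq3\Theta/r$ and \eqref{eq:vir} again, we bound $\int_{r>2R_0}\Theta'(|u|^2+|\nabla u|^2)$ by $C\Ec_T$. Let $T\to\infty$. With $I(\sigma)=\int_{R_0}^\infty R^{\sigma-1}m(R)\,dR$, we find
\[
I(\sigma)\leq C_\sigma\bigl(m(R_0)+I(\sigma-\epsilon)\bigr),\qquad 0<\sigma\leq3.
\]
By \eqref{eq:ell}, $I(-\epsilon/2)\leq C\|u\|_{\Bc^*}^2$. Finitely many iterations give $I(3)\leq C\|u\|_{\Bc^*}^2$, which is the claim.
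\end{proof}

\begin{corollary}\label{c:fin}
For a small compact interval $J'$ centred at $E$, the projection $\Pi_{J'}$ has finite rank and its range lies in $\la x\ra^{-1}L^2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:decay} and Rellich's theorem, an orthonormal family of eigenfunctions with eigenvalues in $J'$ is relatively compact in $L^2$. So it is finite.
\end{proof}

\section{The limiting absorption principle.}\label{s:lap}

\begin{proposition}\label{p:lap}
If \textup{(F)} holds at $E$, then $E$ is regular.
\end{proposition}

\begin{proof}
The scheme is that of \cite{IkS,ItS}. Take $J$ centred at $E$ and interior to $J'$. Corollary~\ref{c:fin} gives (a). It also shows that $\Pi'=1-\Pi_{J'}$ is bounded on $\Bc$, and for the norms $\|f\|_s=\|\la x\ra^sf\|$ with $0\leq s\leq1$. For $\Re z\in J$, the operator $(H-z)^{-1}(\Pi'-\Pi^\perp)$ is bounded on $L^2$ and Lipschitz in $z$. So we may replace $\Pi^\perp$ by $\Pi'$. We may also assume that $\Im z$ is small and positive.

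We first prove (b). Let $f\in\Bc$, $u=(H-z)^{-1}f$ and $M=\|u\|_{\Bc^*}+\|f\|_\Bc$. Then $m\leq CM^2$, $n\leq C\|f\|_\Bc^2$ and $\int\sqrt n\,dR/R\leq C\|f\|_\Bc$. For $\sigma=\epsilon/2$, this gives $\Ec_T\leq CM^2+CT^\sigma M\|f\|_\Bc$. Since
\[
|Du|^2\geq(\Re\zeta)^2|u|^2-2\Re\zeta\,\Im(\bar u\,\partial u),
\]
we deduce from \eqref{eq:mult} and \eqref{eq:flux} that
\begin{equation}\label{eq:tail}
T^{-1}\int_{T/2<r<T}|u|^2\leq CT^{-\sigma}M^2+CM\|f\|_\Bc,\qquad T\geq4R_0.
\end{equation}

If (b) fails, there are $z_j$ and $f_j=\Pi'f_j\to0$ in $\Bc$ such that $u_j=(H-z_j)^{-1}f_j$ has norm $1$ in $\Bc^*$. Then $\Im z_j\to0$. Along a subsequence, $z_j\to\lambda\in J$, and $u_j\to u$ in $\Hc^1_{loc}$ and weakly-$*$ in $\Bc^*$. The limit solves $(H-\lambda)u=0$. By \eqref{eq:tail}, the supremum defining $\|u_j\|_{\Bc^*}$ is attained in a fixed ball for large $j$, so $u\neq0$. Again by \eqref{eq:tail}, and by elliptic regularity, $u$ satisfies $m(R)\to0$. By Proposition~\ref{p:decay}, $u$ is an eigenfunction and lies in $\Bc$. Hence $\|u\|^2=\lim\la u,u_j\ra=0$, a contradiction.

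To prove (c), we may assume that $s\leq1$. Take $0<\sigma<\min(\epsilon;s-1/2)$. Let $f=\Pi'f$ with $\|f\|_s\leq1$. By (b), $u=(H-z)^{-1}f$ is bounded in $\Bc^*$. Since $n\leq CR^{1-2s}$, the quantity $\Ec_T$ is bounded. So \eqref{eq:mult} gives the radiation bound
\begin{equation}\label{eq:rad}
\int_{r>2R_0}r^{\sigma-1}|Du|^2\leq C.
\end{equation}
Let $z_1,\zeta_1,f_1,u_1,D_1$ be a second set of such data. Let $\psi_T=\psi(r/T)$ be a cutoff equal to $1$ for $r\leq T$ and to $0$ for $r\geq2T$. By Green's formula,
\[
\int\psi_T(f_1u-u_1f)=(z-z_1)\int\psi_Tuu_1-\int\psi_T'\bigl(u_1Du-uD_1u_1+i(\zeta-\zeta_1)uu_1\bigr).
\]
By \eqref{eq:rad}, the right side is $O(T|z-z_1|+T^{-\sigma/2})$. Removing $\psi_T$ on the left costs $O(T^{1/2-s})$. Since $H$ and $\Pi'$ commute with complex conjugation, they are symmetric for the bilinear pairing. Thus
\[
\Bigl|\int f_1\bigl((H-z)^{-1}-(H-z_1)^{-1}\bigr)f\Bigr|\leq C\bigl(T|z-z_1|+T^{-\sigma/2}\bigr).
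\]
For small $|z-z_1|$, the choice $T=|z-z_1|^{-1/2}$ gives (c) with exponent $\sigma/4$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:rough}]
By Proposition~\ref{p:lap}, it suffices to check (F) or \eqref{eq:F0}. For $\beta>\alpha$, this was done in Section~\ref{s:force}. Proposition~\ref{p:nonres} gives Theorem~\ref{th:rough} and the rest of cases (1) and (2). Cases (3) and (4) follow from Propositions~\ref{p:res} and~\ref{p:deg}. Case (5) follows from Propositions~\ref{p:deg} and~\ref{p:an}, with $\beta_0=1-\sigma$.
\end{proof}

\section{Counterexamples.}\label{s:neg}

\begin{lemma}\label{l:quasi}
Let $u_j\in\Hc^2$ be unit vectors of $L^2$ that tend weakly to $0$ and are supported in $\{r\leq R_j\}$, with $R_j\geq1$. If $\lambda_j\to E$ and $R_j\|(H-\lambda_j)u_j\|\to0$, then $E$ is not regular.
\end{lemma}

\begin{proof}
Suppose that $E$ is regular. By (a), $\Pi_Ju_j\to0$. By the spectral theorem, $(\Pi-\Pi_J)u_j\to0$. Letting $z\to\lambda_j$ in (b), we get $\|\Pi^\perp u_j\|_{\Bc^*}\leq C\|(H-\lambda_j)u_j\|_\Bc$. Hence
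\[
\|\Pi^\perp u_j\|^2\leq\|u_j\|_\Bc\|\Pi^\perp u_j\|_{\Bc^*}\leq CR_j\|(H-\lambda_j)u_j\|\to0,
\]
which contradicts $\|u_j\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neg}(1)]
We make the phase almost linear near a ray on which the amplitude changes sign. This traps a wave, as the Jackiw--Rebbi zero mode does \cite{JR}.

Let $\omega^0=(1,1,0,\dots,0)/\sqrt2$, and take an integer $j\geq2/(1-\beta)$. Choose a continuous $k_1$ with $0<k_1<2$ and $k_1=2\omega_1$ near $\omega^0$. Approximate the continuous function $(k_1-2\omega_1)/(1-\omega\cdot\omega^0)^j$ uniformly by a polynomial $q$. Then
\[
k=2\omega_1+(1-\omega\cdot\omega^0)^jq(\omega)
\]
satisfies $0<k<2$. For $r\geq1$, let
\[
\Phi=r^{-1-\beta}(x_1-x_2)^2,\qquad W=4(\partial_1\Phi)\sin\phi.
\]

Put $L=R^{(1+\beta)/2}$ and $y=(x-R\omega^0)/L$. Define
\[
g=e^{-\Phi}\,\psi(y_2,\dots,y_d)\,\psi_1\bigl((x_1-x_2)/R\bigr),\qquad u=g\,\bigl(\cos x_1-\tfrac14\partial_1\Phi\,\sin3x_1\bigr),
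\]
where $\psi$ and $\psi_1$ are cutoffs with small support, equal to $1$ near $0$. On $\supp g$, we have $R/2<r<2R$ and $\Phi=(R/r)^{1+\beta}(y_1-y_2)^2$. There,
\begin{gather*}
\partial^\gamma\Phi=O(L^{-|\gamma|}\la y\ra^2),\qquad \partial^\gamma g=O(L^{-|\gamma|}e^{-c|y|^2}),\\
|\phi-2x_1|\leq CR(L|y|/R)^{2j}\leq CL^{-1}|y|^{2j}.
\end{gather*}
So, up to errors $O(L^{-2}e^{-c|y|^2/2})$,
\[
(-\Delta-1)u=-2g\,\partial_1\Phi\,(\sin x_1+\sin3x_1),\qquad Wu=4g\,\partial_1\Phi\,\sin2x_1\cos x_1.
\]
These two expressions cancel. Since $\|u\|\geq cL^{d/2}$, we obtain $\|(H-1)u\|\leq CR^{-1-\beta}\|u\|$. Lemma~\ref{l:quasi} applies as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neg}(2)]
Let $W$ be smooth and radial, with $W=0$ near $0$ and $W=r^{-\beta}\sin r^\alpha$ for $r\geq1$. On spherical harmonics of large degree, $H$ acts as $-\partial_r^2+L^2r^{-2}+W$, with $L\to\infty$. Different degrees are orthogonal. By Lemma~\ref{l:quasi}, it suffices to find approximate eigenfunctions supported in $\{r\leq CL\}$ with relative error $O(L^{-\infty})$.

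First let $\alpha\leq2/3$. Put $R=L/\sqrt E$, and take the interval $\{r^\alpha\in2\pi j+[\pi/2;5\pi/2]\}$ that contains $R$. Map it affinely onto $[\pi/2;5\pi/2]$. Since $\beta<\alpha$, the operator $R^\beta(H-E)$ becomes $-\hbar^2\partial_t^2+\sin t+o(1)$. Here $\hbar$ is of order $R^{\alpha-1+\beta/2}$, a negative power of $R$. The Dirichlet ground state has eigenvalue $-1+o(1)$. By Agmon's estimate, it is $O(e^{-c/\hbar})$ in $\Hc^1$ near the endpoints. Cutting it off there gives the required function.

Now let $2/3<\alpha\leq1$. Increasing $\beta$ only restricts the class of amplitudes, so we may assume that $2-2\alpha<\beta<1-\alpha/2$. Let $\lambda$ vary in a compact interval $J$ of positive length within the stated range. Write the solution that is regular at $0$ as $r^{(1-\alpha)/2}w(t)$, with $t=r^\alpha$. For $r\geq1$,
\[
w''+qw=\varepsilon\sin t\;w,\qquad q=\alpha^{-2}r^{2-2\alpha}\bigl(\lambda-(L^2+c_\alpha)r^{-2}\bigr),\qquad \varepsilon=\alpha^{-2}r^{2-2\alpha-\beta},
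\]
where $c_\alpha$ is a constant. Let $t_0=r_0^\alpha$ be the point where $q=1/4$. Then $r_0$ is of order $L$, and $\varepsilon_0=\varepsilon(t_0)\to0$. Take $T\in2\pi\mathbb N$ with $T\sim\varepsilon_0^{-1}\log^2L$. We have $T=o(t_0)$ and $dq/dt=O(L^{2-3\alpha})$ on $[t_0-T;t_0]$. As $\beta<1-\alpha/2$, on this interval
\[
w''+w/4=pw,\qquad p=\varepsilon_0(\sin t+o(1)).
\]

Write $w=\varrho\sin\vartheta$ and $2w'=\varrho\cos\vartheta$, with $\vartheta\in\,]0;\pi/2[$ near $t=0$. Put $\gamma=2\vartheta-t$. Then $\gamma'=-2p(1-\cos(t+\gamma))$ and $(\log\varrho)'=p\sin(t+\gamma)$. Over one period, $\gamma$ and $\log\varrho$ therefore change by
\[
-2\pi\varepsilon_0(\sin\gamma+o(1))\qquad\text{and}\qquad\pi\varepsilon_0(\cos\gamma+o(1)).
\]
Suppose that $\gamma(t_0)\in\pi+2\pi\mathbb Z$. This value is stable for decreasing $t$, so $|\gamma-\gamma(t_0)|\leq1$ on $[t_0-T;t_0]$. Hence $\varrho(t_0)\leq e^{-c\log^2L}\varrho(t_0-T)$. Cutting $w$ off on $[t_0-1;t_0]$ gives the required function.

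It remains to choose $\lambda$. Up to $O(1)$, $\vartheta(t_0)/\pi$ is the number of zeros in $]0;r_0[$, which we estimate by Sturm comparison. If $\alpha=1$, we find, with $s_0=(\lambda-1/4)^{-1/2}$,
\[
L^{-1}\gamma(t_0)\to2\int_0^{s_0}(\lambda-s^{-2})_+^{1/2}\,ds-s_0.
\]
If $\alpha<1$, then $\lambda-L^2r^{-2}-W\leq CL^{2\alpha-2}$ on $]0;r_0[$, and this function is negative there outside an interval of length $O(L^{2\alpha-1})$. So there are $O(L^{3\alpha-2})$ zeros, and $L^{-\alpha}\gamma(t_0)\to-\lambda^{-\alpha/2}$.

Both limits are strictly increasing in $\lambda$, and $\gamma(t_0)$ is continuous in $\lambda$. Thus a suitable $\lambda\in J$ exists for all large $L$. Passing to a subsequence, we see that $J$ contains an energy that is not regular. Since $J$ is arbitrary and the regular energies form an open set, the result follows.
\end{proof}

\appendix

\section{Semiclassical calculus.}\label{app:calc}

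A \emph{symbol} is a smooth function $c(y,\xi)$, possibly depending on $h$, that is bounded together with each derivative, uniformly in $h$. A \emph{test symbol} is moreover supported in a fixed compact set. Neighbourhoods on which a symbol vanishes, or equals $1$, do not depend on $h$.

We write $c^w$ for the Weyl operator $c^w(hx,-i\nabla_x)$. It is unitarily equivalent to the usual semiclassical quantization. We put $\dot c=2\xi\cdot\nabla_yc$, so that $i[H_0,c^w]=h\dot c^w$. By \cite[Chapter 4]{Z}, in operator norm,
\begin{gather*}
\|c^w\|\leq C_d\sup|c|+O(h^{1/2}),\qquad c_1^wc_2^w=(c_1c_2)^w+O(h),\\
i[c_1^w,c_2^w]=h\{c_1,c_2\}^w+O(h^2).
\end{gather*}
The remainders involve a number of derivatives that depends only on $d$. The last two formulas also hold when one factor is a test symbol and the other has polynomial growth. The last one is exact when a factor is affine.

For a test symbol, $c^w:\Hc^{-1}\to L^2$ is uniformly bounded, and the kernel of $c^w$ is $O(\la x-x'\ra^{-\infty})$. Schur's lemma then gives $\|[U,c^w]\|\leq C\|\nabla U\|_\infty$ for Lipschitz $U(x)$. The same holds for $c=c(\xi)\in C_c^\infty$. Expanding $\varphi(hx)-\varphi(hx')$ at the midpoint, Schur's lemma also gives
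\begin{equation}\label{eq:egorov}
e_\mp c^we_\pm=(c\circ\kappa_\pm)^w+O(h)
\end{equation}
for test symbols, uniformly for $\mu\in\,]0;1]$.

\section{An uncertainty principle.}

The next lemma is a variant of Mourre's differential inequality \cite{Mo}. It needs no second commutator, at the price of a small loss in the exponent.

\begin{lemma}\label{l:unc}
Let $S$ and $T$ be self-adjoint, and suppose that the resolvent of $S$ preserves the domain of $T$. Suppose that $i[S,T]=\hbar(1+K)$ as a form on the intersection of their domains, with $\hbar\in\R\setminus\{0\}$ and $\|K\|\leq\epsilon$, where $0<\epsilon<1/2$. Then, for $t,t'>0$,
\[
\|\un_{|S|\leq t}\un_{|T|\leq t'}\|\leq C_\epsilon\bigl(tt'/|\hbar|\bigr)^{1/2-\epsilon}.
\]
\end{lemma}

\begin{proof}
We may assume that $\hbar=1$ and $tt'\leq1$. Let $\psi$ be a unit vector in the range of $\un_{|T|\leq t'}$. For $\tau>0$, put $G=(S-i\tau)^{-1}$ and $F(\tau)=\la\psi,G\psi\ra$. Then
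\[
dG/d\tau=iG^2=[G,T]-iGKG,\qquad \|G\psi\|^2=\|G^*\psi\|^2\leq|F|/\tau.
\]
Hence
\[
|F'|\leq2t'(|F|/\tau)^{1/2}+\epsilon|F|/\tau\leq2\epsilon|F|/\tau+t'^2/\epsilon.
\]
We integrate the resulting inequality for $\tau^{2\epsilon}|F|$ from $t$ to $1/t'$ and use $|F(1/t')|\leq t'$. This gives $t^{2\epsilon}|F(t)|\leq(1+1/\epsilon)\,t'^{1-2\epsilon}$. Finally, $\|\un_{|S|\leq t}\psi\|^2\leq2t\,\Im F(t)$.
\end{proof}

\end{document}
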